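\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Unbounded groups of indecomposable cycles]{Unbounded groups of indecomposable higher Chow cycles on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{conv}{Conventions}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tC}{\widetilde{C}}

\begin{document}
\addtocounter{section}{-1}

\begin{abstract}
We show that the indecomposable part of $CH^g(A,1)$ remains uncountable modulo any finite number of algebraic families of cycles, for every complex abelian variety $A$ of dimension $g=3$, $4$ or $5$, and for every Prym variety or Jacobian of dimension $g\geq 3$. For the remaining abelian varieties we deduce the same statement from Bloch's conjecture for theta divisors. The cycles come from intersections of a divisor with its torsion translates, and they are detected by specializing monodromy to torsion points.
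\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the group
\[
CH^g_{\ind}(A,1)=\operatorname{coker}\big(CH^{g-1}(A)\otimes\C^*\longrightarrow CH^g(A,1)\big)
\]
of indecomposable higher Chow cycles on a complex abelian variety of dimension $g\geq 3$.

Building on \cite{Co}, Collino and Fakhruddin \cite{CF} proved that this group is uncountable for the Jacobian of a very general hyperelliptic curve, and for that of a very general curve of genus at most $12$. Other results treat general members of families \cite{GL,CL}, or products \cite{RS,Sa}. Uncountability is obtained there by moving a cycle in one algebraic family.

Two questions arise. Are there indecomposable cycles on a \emph{given} abelian variety, for instance a simple one over a number field? And can finitely many families account for all of them?

To state the second question precisely, let $X$ be smooth and projective of dimension $d$. A \emph{family} is a class $\zeta\in CH^d(B\times X,1)$, with $B$ smooth and of finite type. We allow $B$ to be disconnected, so finitely many families form a single one. We call a subspace of $CH^d_{\ind}(X,1)$ \emph{bounded} if it lies in the span of a countable set together with the members $\zeta_b$ of one family. An unbounded subspace is in particular uncountable. By contrast, $CH_0(X)$ is always spanned by one family.

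Our main result, Theorem \ref{thm:main}, says that $CH^g_{\ind}(A,1)$ is unbounded for every abelian variety of dimension $3$, $4$ or $5$. The same holds in any dimension $g\geq3$ for every Prym variety, every Jacobian, and every quotient of a hyperelliptic Jacobian. There is no genericity assumption, and varieties with complex multiplication are included.

For an arbitrary abelian variety of dimension $g\geq 6$ our result is conditional. Theorem \ref{thm:bloch} derives unboundedness from the generalized Bloch conjecture for zero cycles on a smooth theta divisor.

Both theorems follow from a criterion, Theorem \ref{thm:crit}. Its input is a correspondence which kills the points of a divisor $Y\subset A$ but acts non-trivially on holomorphic $g$-forms. Such a correspondence also kills $Y+\tau$ for each torsion point $\tau$. On $Y\cap(Y+\tau)$ it therefore vanishes for two reasons, and their difference is a higher Chow cycle. For the theta divisor of a Jacobian and $\tau$ of order $2$, this intersection parametrizes divisors of the kind used in \cite[Sections 3 and 4]{CF}, which suggested the construction.

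The transcendental part of $H^g(A)$ may have no component of type $(g-1,1)$, so real regulators are not suited to treating every $A$. We use Galois representations instead, in the tradition of \cite{Bl,Sa}. In Section 1 we show that boundedness would make a certain extension nearly constant at all torsion points $\tau$. In Section 2 we find a torsion point whose Galois group contains the relevant geometric monodromy. In Section 3 we show by Hodge theory that this monodromy is too large. Section 4 supplies the divisors $Y$.

\begin{conv}
Varieties are complex unless a field is specified. Chow groups, motives and cohomology have rational coefficients. We fix a prime $\ell$. For $k\subset\C$ we write $G_k=\operatorname{Gal}(\bar k/k)$. \emph{Very general} means outside a countable union of proper closed subsets. The Pontryagin product is denoted by $*$.
\end{conv}

\section{Cycles from torsion translates of a divisor}

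In this section and in Section 3 we fix an abelian variety $A$ of dimension $g\geq3$ and an irreducible divisor $Y\subset A$ which is not a translate of an abelian subvariety. We also fix a smooth projective variety $X$ of dimension $d$ and a correspondence $\Gamma\in CH^d(A\times X)$ such that
\begin{enumerate}
\item[(a)] $\Gamma_*[y]=0$ in $CH_0(X)$ for all $y\in Y$;
\item[(b)] $\Gamma^*:H^{g,0}(X)\to H^{g,0}(A)$ is non-zero.
\end{enumerate}

\subsection{Preliminaries}

Let $\mathcal D$ be Voevodsky's category of effective geometric motives over $\C$ \cite{Voe}. For $S$ smooth,
\begin{align*}
\operatorname{Hom}(M(S)[1],M(X))&=CH^d(S\times X,1),\\
\operatorname{Hom}(M(S)(1)[2],M(X))&=CH^{d-1}(S\times X).
\end{align*}

Let $\mathcal R$ be the following abelian category. An object is a rational mixed Hodge structure $H$ with $F^0H_\C=H_\C$, together with a continuous action of $G_k$ on $H\otimes\Q_\ell$ for some finitely generated field $k\subset\C$. A morphism is a morphism of mixed Hodge structures which becomes equivariant after enlarging $k$. Objects and morphisms of $\mathcal D$ descend to finitely generated fields. Huber's mixed realization \cite{Hu} therefore gives a contravariant cohomological functor $H^*:\mathcal D\to\mathcal R$, extending the usual cohomology of smooth varieties and of diagrams of them.

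Call $H\in\mathcal R$, or a mixed Hodge structure underlying it, \emph{negligible} if $Gr_F^0H_\C=0$. For $H$ pure of weight $w$ this means $H^{w,0}=0$. Call a motive negligible if all its cohomology is. Negligible objects form a Serre subcategory of $\mathcal R$ and a thick subcategory of $\mathcal D$, and $H^*$ descends to the quotient categories:
\[
H^*:\overline{\mathcal D}\longrightarrow\overline{\mathcal R}.
\]
This is a coarse version of the passage to birational motives \cite{KS}.

The motives $M(S)(1)$ are negligible. By the Gysin triangle, a dense open immersion of smooth varieties becomes an isomorphism in $\overline{\mathcal D}$. In particular $H^j(B)/W_jH^j(B)$ is negligible for $B$ smooth.

\subsection{Construction of the cycles}

Let $\nu:\tY\to Y\subset A$ be a projective resolution. By (a) and \cite{BS}, the morphism $\Gamma\nu:M(\tY)\to M(X)$ vanishes on $M(Y^\circ)$ for some dense open $Y^\circ\subset\tY$. Put $Q=\tY\times\tY$, with projections $p_1,p_2$, and
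\[
\delta:Q\longrightarrow A,\qquad \delta(y,y')=\nu(y)-\nu(y').
\]
This map is surjective. Otherwise $Y-Y=Y-y$ for all $y\in Y$, and $Y-y$ is a subgroup.

Choose a dense affine open $U\subset A$ over which $\delta$ is smooth. We take $U$ so small that for $\tau\in U$ the set $S_\tau^\circ=S_\tau\cap(Y^\circ\times Y^\circ)$ is dense in the $(g-2)$-fold $S_\tau=\delta^{-1}(\tau)$. Consider the complex of varieties
\[
S_\tau\xrightarrow{\ (p_1,-p_2)\ }\tY\oplus\tY\xrightarrow{\ (\nu,\,\nu+\tau)\ }A .
\]
Let $Z_\tau\in\mathcal D$ be the cone of the first arrow and $M'_\tau$ the cone of the second. Let $M_\tau$ be the total complex, that is, the cone of $Z_\tau\to M(A)$. There is an exact sequence
\begin{equation}\label{eq:seq}
H^{g-1}(M'_\tau)\longrightarrow R_\tau\longrightarrow H_\tau\longrightarrow E_\tau ,
\end{equation}
where
\[
R_\tau=H^{g-2}(S_\tau),\qquad H_\tau=H^g(M_\tau),\qquad E_\tau=H^g(M'_\tau).
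\]
These spaces are the fibres of local systems $R$, $H$, $E$ on $U$. The same construction in \'etale cohomology gives lisse sheaves on $U$ over a field of definition, compatibly with base change. The outer terms of \eqref{eq:seq} extend to local systems on all of $A$. So they are fixed pointwise by the group
\[
N=\ker\big(\pi_1(U(\C))\longrightarrow\pi_1(A(\C))\big).
\]

Now let $\tau\in U$ be a torsion point, of order $n$. Translation by $\tau$ is the identity of $M(A)$. Indeed $(1\times[n])_*$ is bijective on $CH^g(A\times A)$, and it sends the graph of the translation and the diagonal to the same cycle.

Let $Z^\circ_\tau$ be the cone of $M(S^\circ_\tau)\to M(Y^\circ)^2$. The composite $Z^\circ_\tau\to M(A)\xrightarrow{\Gamma}M(X)$ vanishes on both copies of $M(Y^\circ)$. Hence it factors through a morphism
\[
\xi_\tau\in\operatorname{Hom}(M(S^\circ_\tau)[1],M(X))=CH^d(S^\circ_\tau\times X,1).
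\]
We choose one such $\xi_\tau$ for each torsion point $\tau\in U$. Let $\Lambda\subset CH^d_{\ind}(X,1)$ be the span of the members of all these families.

\subsection{A consequence of boundedness}

\begin{prop}\label{prop:bounded}
Suppose that $\Lambda$ is bounded. Then there is one object $V\in\mathcal R$ with the following property. For every torsion point $\tau\in U$ there is a morphism $V\to H_\tau$ in $\overline{\mathcal R}$ whose composite with $H_\tau\to H^g(A)$ is non-zero in $\overline{\mathcal R}$.
\end{prop}

\begin{proof}
Let $\Lambda$ lie in the span of the members of $\zeta:M(B)[1]\to M(X)$ and of a countable set $\Sigma\subset CH^d(X,1)$. Put $V=H^g(\operatorname{Cone}\zeta)$. The cokernel of $V\to H^g(X)$ is pure of weight $g$ and embeds in $H^{g-1}(B)$, so it is negligible.

Fix $\tau$ and a component $S$ of $S_\tau^\circ$. Choose a countable algebraically closed field $k_0\subset\C$ over which $X$, $B$, $\zeta$, $S$, $\xi_\tau$ and the elements of $\Sigma$ are defined. An embedding of $K=\overline{k_0(S)}$ in $\C$ over $k_0$ defines a point $s\in S(\C)$. By hypothesis there is a relation in $CH^d(X,1)$
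\[
(\xi_\tau)_s=\sum_i r_i\,\zeta_{b_i}+\xi_0+\sum_j z_j\cdot f_j ,
\]
with $r_i\in\Q$, $b_i\in B(\C)$, $z_j\in CH^{d-1}(X)$, $f_j\in\C^*$, and $\xi_0$ in the span of $\Sigma$.

This relation already holds over a smooth finitely generated $K$-subalgebra of $\C$. Specializing to a $K$-point, we may assume that it holds over $K$. It then spreads out over a variety $S'$ which is finite \'etale over a dense open subset of $S$. On $S'$ the $b_i$ are morphisms to $B$, the $z_j$ lie in $CH^{d-1}(S'\times X)$, the $f_j$ are units, and $\xi_0$ is constant.

Each $z_j\cdot f_j$ factors through $M(S')(1)[2]$, so it vanishes in $\overline{\mathcal D}$. The constant family $\xi_0$ factors through $\Q[1]$. By transfer, $M(S')\to M(S)$ has a section in $\overline{\mathcal D}$. Treating all components in this way, we find that $\xi_\tau$ factors in $\overline{\mathcal D}$ through a morphism
\[
\zeta':M(B)[1]\oplus\Q^r[1]\longrightarrow M(X)
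\]
which extends $\zeta$.

Since $Z_\tau^\circ\cong Z_\tau$ in $\overline{\mathcal D}$, the composite $Z_\tau\to M(A)\to M(X)$ also factors through $\zeta'$. Completing the resulting square to a morphism of triangles gives a morphism $M_\tau\to\operatorname{Cone}\zeta'$ in $\overline{\mathcal D}$ compatible with $\Gamma$.

The cones of $\zeta$ and $\zeta'$ differ by $\Q^r[2]$. As $g\geq 3$, it follows that $H^g(\operatorname{Cone}\zeta')=V$. We obtain $V\to H_\tau$, whose composite with $H_\tau\to H^g(A)$ is
\[
V\longrightarrow H^g(X)\xrightarrow{\ \Gamma^*\ }H^g(A).
\]
In $\overline{\mathcal R}$ the first arrow is surjective, and the second is non-zero by (b).
\end{proof}

\section{Monodromy specializes to torsion points}

In this section $A$ is any non-zero abelian variety over a finitely generated field $k$ of characteristic zero, and $U\subset A$ is a dense open subset. We prove a form of Hilbert's irreducibility theorem in which the specialization is a torsion point. Such statements were introduced by Zannier \cite{Za}, who treated tori and powers of elliptic curves. We need two facts, both due to Serre for number fields.
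\begin{enumerate}
\item[(S1)] There is an integer $c\geq1$ such that $m^c\tau$ is conjugate to $\tau$ over $k$ whenever $\tau$ is a torsion point of order prime to $m$. See \cite[Th\'eor\`eme 3]{Wi}. The finitely generated case follows by specializing $A$ to a number field.
\item[(S2)] After a finite extension of $k$, the fields $k(A[p^\infty])$, for $p$ prime, are linearly disjoint over $k$ \cite[Corollary 1.2]{GP}.
\end{enumerate}
Fundamental groups in this section are \'etale. We write $\widehat N(U)$ for the kernel of $\pi_1(U)\to\pi_1(A)$. It lies in the geometric fundamental group, and it does not change when $U$ is replaced by $[m]^{-1}U$.

\subsection{Finite covers}

\begin{lem}\label{lem:hit}
Let $G$ be a finite group and $T\to U$ a $G$-torsor such that $\widehat N(U)\to G$ is surjective. For every $M\geq 1$ there is a torsion point $\tau\in U(\bar k)$, of order prime to $M$, such that $G_{k(\tau)}\to G$ is surjective.
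\end{lem}

\begin{proof}
Let $\overline T$ be the normalization of $A$ in $T$. The hypothesis says that $\overline T$ is geometrically irreducible and that $G$ is generated by the stabilizers of its geometric points.

Spread everything out over a smooth finitely generated $\mathbb Z$-algebra $\mathcal O$ with fraction field $k$. Choose a closed point over which $U$ is non-empty and $\overline T$ is geometrically normal and irreducible. Let $\F_q$ be its residue field, of characteristic $p$. Fixed loci are proper over $\mathcal O$, so the stabilizers on this fibre still generate $G$. Thus the hypothesis holds over $\F_q$, where we work until the last paragraph.

List the elements of $G$ as $g_1,\dots,g_r$. We choose successively $c$-th powers $m_1,\dots,m_r$, prime to $p$, with the following property. For each prime divisor $D\subset A\setminus U$ over $\overline\F_q$, some component of $[m_i]^{-1}D$ is not contained in $\bigcup_{j<i}[m_j]^{-1}(A\setminus U)$. Any large $m_i$ will do, since $[m_i]^*D$ is reduced and numerically equivalent to $m_i^2D$.

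Let $U'=\bigcap[m_i]^{-1}U$, and let $T'\to U'$ be the $G^r$-torsor $\prod[m_i]^*T$. We claim that the image $I$ of $\widehat N(U')$ in $G^r$ is everything. The group $I$ surjects onto each factor. So the elements of $I$ whose first $i-1$ coordinates are trivial project to a normal subgroup of the $i$-th factor. By the choice of $m_i$, this subgroup contains an inertia group of each $D$. By purity of the branch locus it equals $G$. This proves the claim. It follows that $[e]^*T'$ is geometrically connected for every $e\geq1$.

Put $M'=pMm_1\cdots m_r$, and let $e$ be the order of the $M'$-primary part of $A(\F_q)$. A large prime $f$ does not divide the order of the profinite group of automorphisms of $A(\overline\F_q)[M'^\infty]$. Frobenius and its $f$-th power then generate the same closed subgroup. So the $M'$-primary part of $A(\F_{q^f})$ also has order $e$.

Apply the Chebotarev theorem over finite fields to $[e]^*T'$. For a large prime $f$ it gives a point $\bar\tau\in U'\cap eA(\F_{q^f})$ whose Frobenius class in $G^r$ is that of $(g_1,\dots,g_r)$. The order of $\bar\tau$ is prime to $M'$.

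Lift $\bar\tau$ to a torsion point $\tau$ of the same order, over the unramified extension of degree $f$ of the henselization of $\mathcal O$ at the chosen point. The decomposition group of $T$ at $m_i\tau$ contains a conjugate of $g_i$. By (S1), $m_i\tau$ and $\tau$ define the same closed point of $A$ over $k$. Hence $\tau\in U$, and its decomposition group meets every conjugacy class of $G$. No proper subgroup of a finite group does so.
\end{proof}

\subsection{$\ell$-adic representations}

We pass to the limit with Serre's Frattini argument \cite[\S10.6]{Se}.

\begin{prop}\label{prop:hit}
Let $\rho:\pi_1(U)\to GL_n(\Q_\ell)$ be continuous. There is a torsion point $\tau\in U(\bar k)$ such that $\rho(G_{k(\tau)})$ contains $\rho(\widehat N(U))$.
\end{prop}

\begin{proof}
We are free to replace $k$ by a finite extension and $U$ by $[m]^{-1}U$. So assume (S2) holds over $k$. Write $\Pi=\pi_1(U)$ and $\widehat N=\widehat N(U)$. The origin gives a splitting
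\[
\Pi/\widehat N=(\mathbb T_\ell\times\mathbb T')\rtimes G_k ,
\]
where $\mathbb T_\ell$ and $\mathbb T'$ are the $\ell$-adic and prime-to-$\ell$ Tate modules. The image of $\mathbb T'$ in the compact $\ell$-adic Lie group $\rho(\Pi)/\rho(\widehat N)$ is finite. After pulling back we may assume that it is trivial.

Let $\Pi_j=\pi_1([\ell^j]^{-1}U)$ be the inverse image of $(\ell^j\mathbb T_\ell\times\mathbb T')\rtimes G_k$. Put $\Pi_\infty=\bigcap\Pi_j$ and $G=\rho(\Pi_\infty)$. The Frattini subgroup $\Phi$ of the compact $\ell$-adic Lie group $G$ is open. Choose an open normal subgroup $O$ of $\rho(\Pi)$ with $O\cap G\subset\Phi$.

By compactness, for large $j$ the image of $\Pi_j$ lies in $GO$, and the image of its geometric part lies in $\rho(\widehat N)O$. Replace $U$ by $[\ell^j]^{-1}U$. We then have a surjection
\[
\varphi:\Pi\longrightarrow\overline G=G/(O\cap G)
\]
under which $\widehat N$ and the geometric fundamental group have the same image $\overline N$. Therefore $\overline G/\overline N=\operatorname{Gal}(k_1/k)$ for a finite extension $k_1$ of $k$.

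By (S2) there is a multiple $M$ of $\ell$ such that $k_1\cap k(A[m])=k$ for all $m$ prime to $M$. Lemma \ref{lem:hit}, applied over $k_1$, gives $\tau$ of order prime to $M$ with $\varphi(G_{k_1(\tau)})=\overline N$. Since $k_1\cap k(\tau)=k$, we get $\varphi(G_{k(\tau)})=\overline G$.

The order of $\tau$ is prime to $\ell$, so $\tau$ has compatible $k(\tau)$-rational preimages under all the maps $[\ell^j]$. A conjugate of its decomposition group thus lies in $\Pi_\infty$. The image of this conjugate is a closed subgroup of $G$ which surjects onto $G/\Phi$. It is therefore $G$, and $G$ contains the normal subgroup $\rho(\widehat N)$.
\end{proof}

\section{Unboundedness of the cycles}

We return to the notation of Section 1.

\subsection{A monodromy computation}

We use the following results of Deligne \cite[\S\S4.1, 4.2]{De} for the smooth projective family $\delta$ and its base changes. The identity component of the algebraic monodromy group is semisimple. A flat tensor which is a Hodge class at one point is a Hodge class everywhere. The invariant classes are restrictions of classes on a smooth compactification of the total space.

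\begin{prop}\label{prop:mono}
Let $\tau\in U(\C)$, and let $H^-\subset H'\subset H_\tau$ be mixed Hodge substructures with $H^-$ negligible. Suppose that $(n-1)H'\subset H^-$ for all $n$ in a subgroup $N'\subset N$ of finite index. Then the image of $H'$ in $H^g(A)$ is negligible.
\end{prop}

\begin{proof}
Suppose not. Then some $h\in H'_\C$ maps to a non-zero holomorphic $g$-form $\omega$ on $A$.

\emph{Step 1: a decomposition of $R$.} Let $\mathbf M$ be the identity component of the algebraic monodromy group of $R$. It is semisimple and $\pi_1(U)/N$ is abelian. So the Zariski closures of the images of $N$ and of $N'$ contain $\mathbf M$. In particular $\pi_1(U)$ acts on $R^N$ through a finite quotient of $\pi_1(A)$. Thus $R^N$ becomes the fixed part of $R$ after pullback by some $[m]$, and it is a subvariation of Hodge structure.

Let $W$ be the image of $R$ in $H$, and put $W_0=H^-\cap W_\tau$. Since $N$ acts trivially on $E$, we have
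\[
(n-1)H'\subset W_0\qquad\text{for }n\in N'.
\]
So the negligible Hodge structure $W_0$ is stable under $N'$, and hence under $\mathbf M$. The orthogonal projector of $W_\tau$ onto $W_0$ is then flat on a finite \'etale cover of $U$, where it defines a subvariation. The translates of $W_0$ under $\pi_1(U)$ are fibres of this subvariation, so they are negligible. Their sum defines a negligible subvariation $W_1\subset W$.

By \eqref{eq:seq}, the kernel of $R\to W$ lies in $R^N$. We may therefore project $W_1$ to the orthogonal complement of $R^N$ in $R$. Call the result $R_1$. We get a decomposition of variations
\[
R=R^N\oplus R_1\oplus R_2 ,
\]
in which $R_1$ is negligible, $R_2^N=0$, and $W_1$ lies in the image of $R^N\oplus R_1$. Dividing $H$ by this image gives an exact sequence of local systems
\begin{equation}\label{eq:bar}
0\longrightarrow R_2\longrightarrow\overline H\longrightarrow E .
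\end{equation}
From now on we use complex coefficients.

\emph{Step 2: an invariant lift.} The image of $h$ in $\overline H_\tau$ is fixed by $N'$. Averaging over its finite $N$-orbit gives $\bar h\in\overline H_\tau^N$ with the same image in $E_\tau$. The space $\overline H_\tau^N$ is stable under $\pi_1(U)$, and it injects into $E_\tau$ because $R_2^N=0$.

Consider the exact sequence $H^{g-1}(\tY)^2\to E_\tau\to H^g(A)$, whose outer terms are constant. A loop $\gamma$ in $U$ fixes the first copy of $\tY$ and moves the second by translations around $\gamma$. So $\gamma-1$ sends a class lying over $\omega$ to the image of $\pm(0,\nu^*\iota_\gamma\omega)$. Here $\iota_\gamma$ is contraction with the class of $\gamma$ in $H_1(A)$.

The forms $\iota_\gamma\omega$ span $H^{g-1,0}(A)$. Choose $\gamma$ so that $\alpha=\iota_\gamma\omega$ satisfies $\nu^*\alpha\neq0$. Then $\pm(\gamma-1)\bar h\in\overline H_\tau^N$ lifts the class of $(0,\nu^*\alpha)$. This class is $\pi_1(U)$-invariant. By the injectivity just noted, so is its lift.

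\emph{Step 3: a Leray class.} Put $\alpha_i=p_i^*\nu^*\alpha$. The $(g-1)$-form $\alpha_2$ vanishes on the fibres of $\delta$ over $U$, so it has a Leray class $c\in H^1(U,R)$. Up to sign, $c$ is the image of $\nu^*\alpha$ under the connecting map of the sequence of local systems
\[
H^{g-2}(S_\tau)\longrightarrow H^{g-1}(\tY,S_\tau)\longrightarrow H^{g-1}(\tY)
\]
attached to $p_2$, modulo the constant image of $H^{g-2}(\tY)$ in $R$. This sequence maps to \eqref{eq:seq} through the second copy of $\tY$. So the $R_2$-component of $c$ is the obstruction to lifting $(0,\nu^*\alpha)$ to an invariant section in \eqref{eq:bar}. It vanishes by Step 2.

On the other hand, in the de Rham complex of the Gauss--Manin connection \cite{KO}, the class $c$ is represented by the image of $\alpha_2$ in
\[
H^0\big(U,\Omega^1_U\otimes\delta_*\Omega^{g-2}_{Q/U}\big)=H^0\big(U,\Omega^1_U\otimes F^{g-2}(R\otimes\mathcal O_U)\big).
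\]
Since $R_1$ is negligible of weight $g-2$, its $F^{g-2}$ is zero. So the $R_1$-component of $c$ vanishes too, and $c\in H^1(U,R^N)$.

\emph{Step 4: restriction to the diagonal.} Take $m$ as in Step 1. Let $\delta':Q'\to A$ be the base change of $\delta$ by $[m]$, so that $Q'$ is a finite \'etale cover of $Q$. Put $U'=[m]^{-1}U$ and $Q'_U=\delta'^{-1}U'$, a dense open subset of $Q'$. We use the same names for forms on $Q$ and their pullbacks to $Q'$.

Over $U'$ the system $R^N$ is constant, and its sections come from $H^{g-2}(Q')$. Let $L$ be the Leray filtration on $H^*(Q'_U)$. Step 3 gives
\[
[\alpha_2]\in\delta'^*H^1(U')\cdot H^{g-2}(Q')+L^2 .
\]
Multiply by the class $\delta^*\alpha$, which comes from $H^{g-1}(U')$. We have $L^{g+1}=0$ because $U'$ is affine of dimension $g$. Also $\delta^*\alpha\wedge\alpha_2=\alpha_1\wedge\alpha_2$. So $[\alpha_1\wedge\alpha_2]$ lies in the image of the morphism of mixed Hodge structures
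\[
H^g(U')\otimes H^{g-2}(Q')\longrightarrow H^{2g-2}(Q'_U).
\]

This class lies in $W_{2g-2}\cap F^{2g-2}$, and $W_gH^g(U')$ is the image of $H^g(A)$. By strictness for both filtrations, the class comes from $H^{g,0}(A)\otimes H^{g-2,0}(Q')$. Holomorphic forms on $Q'$ inject into the cohomology of a dense open subset. Hence there is an equality of forms on $Q'$
\[
\alpha_1\wedge\alpha_2=\delta'^*\omega\wedge\eta,\qquad \eta\in H^0(Q',\Omega^{g-2}).
\]

Evaluate it at a point $(y,y,0)\in Q'$ such that $\nu^*\alpha$ is non-zero at $y$. The left side is non-zero there. The differential of $\delta$ at $(y,y)$ is $(v,v')\mapsto d\nu(v-v')$, which has rank at most $g-1$. So the right side is zero, a contradiction.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:crit}
Let $A$ be an abelian variety of dimension $g\geq3$, and let $Y\subset A$ be an irreducible divisor which is not a translate of an abelian subvariety. Let $X$ be smooth and projective of dimension $d$, and let $\Gamma\in CH^d(A\times X)$ satisfy {\rm(a)} and {\rm(b)}. Then $\Lambda$, and hence $CH^d_{\ind}(X,1)$, is unbounded.
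\end{thm}

\begin{proof}
Suppose that $\Lambda$ is bounded, and take $V$ from Proposition \ref{prop:bounded}. Choose a finitely generated field $k$ over which $A$, $\nu$, $U$ and the Galois action on $V$ are defined. Let $\rho$ be the representation of $\pi_1(U_k)$ on $(H\oplus V)\otimes\Q_\ell$, where the action on $V$ is through $G_k$. Let $\tau$ be a torsion point given by Proposition \ref{prop:hit}.

The morphism $V\to H_\tau$ in $\overline{\mathcal R}$ is represented by a morphism $V_0\to H_\tau/H^-$ in $\mathcal R$, with $V/V_0$ and $H^-$ negligible. Write its image as $H'/H^-$. By Proposition \ref{prop:bounded}, the image of $H'$ in $H^g(A)$ is not negligible.

These data are equivariant under an open subgroup of $G_{k(\tau)}$. By the choice of $\tau$, the image of that subgroup contains $\rho(N')$ for some $N'\subset N$ of finite index. The group $N'$ acts trivially on $V\otimes\Q_\ell$, hence on $H'/H^-$. This contradicts Proposition \ref{prop:mono}.
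\end{proof}

\section{Null divisors}

Call a divisor on an abelian variety $A$ \emph{null} if some self-correspondence of $A$ kills all its points and acts non-trivially on the holomorphic forms of top degree. We first show that Prym theta divisors are null. This is a statement about zero cycles in the spirit of the results of Izadi, Tam\'as and Wang \cite{ITW} on the cohomology of theta divisors.

\subsection{Prym theta divisors}

Let $\tC\to C$ be a connected \'etale double cover with involution $\iota$, where $C$ has genus $g+1\geq3$. Let $P$ be its Prym variety, of dimension $g$. We recall some facts from \cite{Mu}.

The line bundles on $\tC$ of norm $K_C$ form two translates $P^+$ and $P^-$ of $P$, on which $h^0$ is respectively even and odd. Tensoring with $\mathcal O(x-\iota x)$ exchanges them. A general $L\in P^-$ has $h^0(L)=1$. The theta divisor is $\Xi=\{L\in P^+:h^0(L)>0\}$. Let $\mathcal X^\pm\subset\tC^{(2g)}$ be the set of effective divisors with class in $P^\pm$.

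\begin{prop}\label{prop:prym}
The theta divisor of a very general Prym variety of dimension $g\geq2$ is null.
\end{prop}

\begin{proof}
We may assume that $C$ is not hyperelliptic and that all Hodge endomorphisms of the primitive part of $H^g(P)$ are scalars. The second property holds for a very general hyperelliptic Jacobian \cite[Proposition 1.2]{CF}. Jacobians are limits of Prym varieties \cite{Be}, so it holds for $P$.

Let $\mathcal P$ be a Poincar\'e bundle restricted to $\tC\times P$, and put
\[
\lambda=c_1(\mathcal P)-(\iota\times1)^*c_1(\mathcal P).
\]
Its restrictions $\lambda(x)\in CH^1(P)$ are homologically trivial and satisfy $\lambda(\iota x)=-\lambda(x)$. For an effective divisor $D=\sum x_i$ on $\tC$, let $e(D)\in CH_0(P)$ be the $g$-th elementary symmetric function of the $\lambda(x_i)$.

\emph{Step 1: there is a sign $\epsilon$ such that $e(D_2)=\epsilon\,e(D_1)$ whenever $D_1,D_2$ are effective of degree $g$ and $D_1+D_2\in\mathcal X^-$.}

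Divide $\tC^g$ by the group generated by the permutations and by the maps which apply $\iota$ to two coordinates. The quotient $T$ is an \'etale double cover of $C^{(g)}$, with involution $\sigma$. In degree $g$ the function $e$ is given by a correspondence from $T$ to $P$, and $e\sigma=-e$.

For general $D_1$, the norm of $D_1$ is contained in a unique canonical divisor. Exactly one of the two points $[D_2]\in T$ over the residual divisor satisfies $D_1+D_2\in\mathcal X^-$. This defines a birational involution $\phi$ of $T$ which commutes with $\sigma$. Its graph induces an involution $\phi_*$ of the $\sigma$-anti-invariant part $CH_0(T)^-$.

Write $M(P)=\bigoplus M_s(P)$ for the decomposition of \cite{DM}. The anti-invariant part of $M(T)$ is
\[
\operatorname{Sym}^gM_1(P)=M_g(P)=M_{\rm prim}\oplus M_{g-2}(P)(1)[2],
\]
where the last equality is K\"unnemann's Lefschetz decomposition \cite{Ku}. The second summand carries no zero cycles. So $\phi_*$ is induced by an endomorphism of $M_{\rm prim}$.

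This endomorphism acts on cohomology by a scalar. By Kimura's theorem \cite{Ki}, a homologically trivial endomorphism of a summand of $M(P)$ is nilpotent. So $\phi_*$ is a scalar plus a nilpotent operator. Being an involution, it equals a sign $\epsilon$.

This proves the relation for general $D_1$. The pairs $(D_1,D_2)$ so obtained are dense among all the pairs considered. Indeed the latter form a finite flat cover of $|K_C|$, and any $g$ points of a general canonical divisor are independent. Rational equivalence specializes, so the relation holds for all pairs.

\emph{Step 2: $e$ vanishes on $\mathcal X^+$.}

Replacing one point of $D_2$ by its conjugate shows that $e(D_2)=-\epsilon\,e(D_1)$ when $D_1+D_2\in\mathcal X^+$. For $D=x_1+\dots+x_{2g}$ we have
\[
e(D)=\sum_{|I|=g}e\Big(\sum_{i\in I}x_i\Big).
\]
Pairing each $I$ with its complement, we see that $e$ vanishes on $\mathcal X^+$ if $\epsilon=1$, and on $\mathcal X^-$ if $\epsilon=-1$.

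Compose $e$ with the rational map $P^-\dashrightarrow\tC^{(2g)}$ which sends a line bundle to its divisor. We get $\Gamma_0\in CH^g(P^-\times P)$ with $\Gamma_{0*}[L]=e(D)$ for all $D\in|L|$. We compute its action on $g$-forms.

The component of $[\lambda]$ in $H^{1,0}(\tC)\otimes H^{0,1}(P)$ is $\lambda'=\sum_j\eta_j\otimes\beta_j$. Here $(\eta_j)$ is a basis of the anti-invariant forms and $(\beta_j)$ is a basis of $H^{0,1}(P)$. The pullbacks $\lambda_i'$ of $\lambda'$ to $\tC^{2g}\times P$ have square zero. So their $g$-th elementary symmetric function is $(\sum_i\lambda'_i)^g/g!$.

Hence $e$ pulls a generator of $H^{g,0}(P)$ back to a non-zero multiple of $\bigwedge_j\sum_i\eta_j(x_i)$. This is the pullback under the Abel map of an invariant form on $\operatorname{Pic}^{2g}\tC$ which is non-zero on $P^-$. Thus $\Gamma_0^*\neq0$ on $H^{g,0}(P)$. By \cite{BS}, $\Gamma_0$ cannot kill all points of $P^-$. Therefore $\epsilon=1$.

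\emph{Step 3: the correspondence.}

Fix $o\in\tC$. For $D=\sum x_i$ of degree $2g$, let $e'(D)$ be the coefficient of $t^g$ in
\[
\frac{1-t\lambda(o)}{1+t\lambda(o)}\ \prod_i\big(1+t\lambda(x_i)\big).
\]
As before, $e'$ defines $\Gamma\in CH^g(P^-\times P)$. Since $\lambda(o)$ is homologically trivial, $\Gamma$ is homologous to $\Gamma_0$.

Let $L$ lie in the translate $\Xi+(o-\iota o)\subset P^-$. Then $L(\iota o-o)$ has $h^0\geq2$, so it has an effective divisor of the form $D'+\iota o$ with $D'\geq0$. Now $D'+o\in|L|$, and by Step 2
\[
\Gamma_*[L]=e'(D'+o)=e(D'+\iota o)=0 .\qedhere
\]
\end{proof}

\subsection{Nullity specializes}

\begin{prop}\label{prop:spec}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g\geq2$ in the closure of the Prym locus. Then $\Theta$ is null.
\end{prop}

\begin{proof}
Choose an irreducible finite cover $B$ of this closure which carries an abelian scheme $\mathcal A$ and a relative theta divisor. The cycles of codimension $g$ on the fibres of $\mathcal A\times_B\mathcal A$ are parametrized by countably many schemes proper over $B$, namely products of components of relative Hilbert schemes.

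In a family of zero cycles, rational triviality holds on a countable union of closed subsets of the base. The theta divisor is flat over $B$. So in each parameter scheme, the cycles which kill all points of the theta divisor form a countable union of irreducible closed subsets.

By Proposition \ref{prop:prym}, one such subset $B'$ dominates $B$ and contains a cycle which is non-zero on $H^{g,0}$. The scalar by which the cycles act on the line $H^{g,0}$ is continuous on $B'$. It is an eigenvalue of a flat endomorphism of $H^g$, so it is constant. Since $B'$ is proper over $B$, it meets every fibre.
\end{proof}

\subsection{Indecomposable elements on abelian varieties}

Let $CH^g_{\ind}(A,1)_s$ be the subspace on which $[n]_*$ acts by $n^s$, as in \cite{CF}. It is the image of the projector $\pi_s$ onto $M_s(A)$.

Every abelian variety is isogenous to a principally polarized one with smooth theta divisor. This holds because smoothness is a non-empty open condition on the Siegel space, in which the orbits of the rational symplectic group are dense.

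\begin{thm}\label{thm:main}
Let $A$ be a complex abelian variety of dimension $g\geq3$. Suppose that $A$ is isogenous to $A_1\times A_2$, where $A_2$ is arbitrary (possibly zero), $\dim A_1\geq2$, and $A_1$ is one of the following:
\begin{enumerate}
\item any abelian variety of dimension at most $5$;
\item the Prym variety of a double cover of smooth curves, ramified or not;
\item the Jacobian of a smooth curve;
\item a quotient of the Jacobian of a hyperelliptic curve.
\end{enumerate}
Then $CH^g_{\ind}(A,1)_g$ is unbounded.
\end{thm}

\begin{proof}
It suffices to find, after changing the factorization up to isogeny, an irreducible null divisor $Y_1\subset A_1$ which is not a translate of an abelian subvariety.

Indeed, let $\Gamma_1$ be a correspondence showing that $Y_1$ is null, and let $u:A_1\times A_2\to A$ be an isogeny. Apply Theorem \ref{thm:crit} to the divisor $Y_1\times A_2\subset A_1\times A_2$, with $X=A$ and $\Gamma=\pi_g\,u\,(\Gamma_1\times\Delta_{A_2})$. Since $\Gamma=\pi_g\Gamma$, we may replace each $\xi_\tau$ by $\pi_g\xi_\tau$. Then $\Lambda\subset CH^g_{\ind}(A,1)_g$.

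In case (1), we may assume that $A_1$ has a smooth theta divisor. This divisor is irreducible and ample, so it is not a translate of an abelian subvariety. The Prym locus is dense in dimensions at most $5$ \cite{Be}, so Proposition \ref{prop:spec} applies.

In cases (2) and (3), $A_1$ is isogenous to a principally polarized variety in the closure of the Prym locus \cite{Be}. For a ramified cover, one identifies the branch points in pairs to obtain an admissible cover. So the theta divisor is null, and any component of it which is not a translate of an abelian subvariety will do. If there is no such component, ampleness shows that $A_1$ is isogenous to a product of elliptic curves. Then case (1) applies to a factor of dimension $2$.

In case (4), put $h=\dim A_1$. Map the hyperelliptic curve to $A_1$ with a Weierstrass point going to $0$. Each point $x$ of the image satisfies $[x]+[-x]=2[0]$, hence $([x]-[0])^{*2}=0$. The sum $Y_1$ of $h-1$ copies of the image is an irreducible divisor which contains $0$ and generates $A_1$. Its points satisfy $([y]-[0])^{*h}=0$. The correspondence $y\mapsto([y]-[0])^{*h}$, studied by Voisin \cite{Vo}, acts on $h$-forms by $\sum_i(-1)^{h-i}\binom hi i^h=h!$. So $Y_1$ is null.
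\end{proof}

\begin{cor}
For $A$ as in the theorem, $CH^g_{\ind}(A,1)$ is uncountable, and it is not finitely generated as a module over the Pontryagin ring $CH_0(A)$.
\end{cor}

\begin{proof}
The translates of finitely many cycles form a family.
\end{proof}

\subsection{Arbitrary abelian varieties}

The generalized Bloch conjecture for a smooth projective variety predicts that a projector which kills all holomorphic forms acts as zero on $CH_0$.

\begin{thm}\label{thm:bloch}
Assume this conjecture for smooth theta divisors in principally polarized abelian varieties of dimension $g\geq3$. Then $CH^g_{\ind}(A,1)_g$ is unbounded for every complex abelian variety $A$ of dimension $g$.
\end{thm}

\begin{proof}
As in the previous proof, it suffices to show that a smooth symmetric theta divisor $i:\Theta\to A$ is null. Put $\pi=\sum_{s<g}\pi_s$.

By \cite{Ku}, for $s<g$ the morphism $M_{s+2}(A)(-1)[-2]\to M_s(A)$ given by intersection with $\Theta$ has a right inverse. Intersection with $\Theta$ factors through $i$. So there is a morphism $j:M(A)\to M(\Theta)$ with $ij=\pi$ and $j\pi=j$. Then $p=1-ji$ is a projector of $M(\Theta)$, and $ip=(1-\pi)i$.

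Every holomorphic form on $\Theta$ is the restriction of a form of degree less than $g$ on $A$. This follows from the Lefschetz theorem and the equality $h^0(K_\Theta)=g$. Hence $p$ kills all holomorphic forms. By hypothesis it kills $CH_0(\Theta)$. So $1-\pi$ kills the points of $\Theta$, while it acts as the identity on $H^{g,0}(A)$.
\end{proof}

\begin{rem}
The conjecture is used only to produce one null divisor. We do not know whether a very general abelian variety of dimension at least $6$ has one.
\end{rem}

\end{document}
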